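\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fF}{\mathfrak F}

\title{\textbf{The edge-degree threshold for line graphs of linear hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the least integer such that, among the graphs in which every edge lies in at least $f(k)$ triangles, the line graphs of linear $k$-uniform hypergraphs are characterized by finitely many forbidden induced subgraphs. Zverovich proved that $f(k)\le 2k^2-3k+1$ and asked whether this bound can be lowered. We prove that $f(k)\le 2(k-1)^2$ for every $k\ge3$, and we determine the threshold asymptotically: $f(k)=(1+o(1))k^2$. The recognition problem passes from NP-complete to polynomial at the same asymptotic value.

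\bigskip\noindent
\textbf{Key Words: line graph; linear hypergraph; Krausz partition; forbidden induced subgraph}

\noindent
\textbf{2020 Mathematics Subject Classification: 05C76, 05C65, 05C75}
\end{abstract}

\section{Introduction}

This paper concerns the class $\cL_k$ of line graphs of linear $k$-uniform hypergraphs. (The terminology is explained in Section 2.) The class $\cL_2$ has nine minimal forbidden induced subgraphs \cite{Be}, while $\cL_k$ has infinitely many for $k\ge3$. Naik, Rao, Shrikhande and Singhi \cite{NRSS} found that a finite list suffices for graphs in which every edge lies in at least $k^3-2k^2+1$ triangles. Write $f(k)$ for the least number of triangles for which this is true. Jacobson, K\'ezdy and Lehel \cite{JKL} gave a polynomial recognition algorithm when every edge lies in at least $2k^2-3k+1$ triangles, and Zverovich \cite{Z} proved that $f(k)\le2k^2-3k+1$. He asked whether this bound can be improved. The survey \cite[Section 6.3]{N} lists the question as open, together with the guess that it cannot.

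We will show that the bound can be improved for every $k\ge3$ (Theorem~\ref{explicit}), and that the true value is $f(k)=(1+o(1))k^2$ (Theorem~\ref{main}). Under Zverovich's hypothesis the partition of the edges into cliques is unique, and below it uniqueness can fail. Our results rest on a substitute for uniqueness, Theorem~\ref{size}, which says that the regions in which such partitions disagree have bounded size.

Section 2 contains the definitions. In Section 3 we reduce the problem to a diameter bound and prove that $f(k)\le2(k-1)^2$. Section 4 is devoted to Theorem~\ref{size}, and in Section 5 we determine the threshold.

\section{Definitions and preliminaries}

Throughout, $k\ge3$ is an integer and all graphs are simple and locally finite. For a graph $\Gamma$ with vertex set $V$, we write $x\sim y$ if $x$ and $y$ are adjacent, and $\Gamma(x)$ for the set of neighbors of $x$. For $X,Y\subseteq V$, let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $x\sim y$. The \emph{edge-degree} $\lambda(xy)$ of an edge $xy$ is the number of common neighbors of $x$ and $y$. Cliques are not required to be maximal.

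A hypergraph is \emph{$k$-uniform} if each of its edges has $k$ points, and \emph{linear} if any two edges share at most one point. Its \emph{line graph} has the edges as vertices, two being adjacent when they meet. Let $\cL_k$ be the class of line graphs of finite linear $k$-uniform hypergraphs. We define $f(k)$ as the least integer $f\ge0$ for which there is a finite set $\mathcal Z$ of graphs with the following property: a finite graph with all edge-degrees at least $f$ is in $\cL_k$ if and only if it has no induced subgraph in $\mathcal Z$.

Let $\kappa:V\to\{0,1,\dots,k\}$. A \emph{$\kappa$-partition} of $\Gamma$ is a family of cliques, each with at least two vertices, such that every edge lies in exactly one of them and every vertex $x$ lies in at most $\kappa(x)$ of them. By taking intersections, a $\kappa$-partition restricts to every induced subgraph. A finite graph is in $\cL_k$ if and only if it has a $k$-partition, that is, a $\kappa$-partition with $\kappa$ constantly $k$ \cite{NRSS}.

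The following form of inclusion and exclusion will be used repeatedly. The same estimate is behind claw bounds; compare Koolen and Park \cite[Lemma 2]{KP}.

\begin{lemma}\label{ie}
Let $a,b>0$. If $m$ sets have at least $a$ elements each and any two of them share at most $b$ elements, then their union has at least $\frac a2\min\{m,\frac ab\}$ elements.
\end{lemma}
\begin{proof}
Put $s=\min\{m,\lfloor a/b\rfloor+1\}$. Any $s$ of the sets cover at least $sa-\binom s2b\ge sa/2$ elements.
\end{proof}

Let $\cP$ be a $\kappa$-partition and let the edge $xy$ lie in $L\in\cP$. A \emph{pair at $xy$} is a pair $(R,R')$ of members of $\cP\setminus\{L\}$ with $x\in R$ and $y\in R'$. There are at most $(\kappa(x)-1)(\kappa(y)-1)$ such pairs. We recall three standard facts.

\begin{lemma}[cf.\ \cite{JKL,NRSS}]\label{basic}
Let $\cP$ be a $\kappa$-partition of $\Gamma$ and let $L\in\cP$.
\begin{enumerate}
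\item[$(i)$] A vertex outside $L$ has at most $k$ neighbors in $L$.
\item[$(ii)$] Every clique with at least $k^2-k+2$ vertices is contained in a member of $\cP$.
\item[$(iii)$] If $xy$ is an edge in $L$, then $\lambda(xy)$ equals $|L|-2$ plus the number of pairs at $xy$ whose members meet.
\end{enumerate}
\end{lemma}
\begin{proof}
Two members of $\cP$ share at most one vertex, which gives $(i)$ and $(iii)$. By $(i)$, a clique contained in no member meets each member in at most $k$ vertices. Such a clique therefore has at most $1+k(k-1)$ vertices.
\end{proof}

\section{A criterion for a finite characterization}

The aim of this section is Proposition~\ref{criterion}, which turns a diameter bound into a bound on $f(k)$. We begin with two lemmas, and we end with a first application, Theorem~\ref{explicit}.

The \emph{surplus} of an edge $xy$ in $(\Gamma,\kappa)$ is $\lambda(xy)-(\kappa(x)-1)(\kappa(y)-1)$. To \emph{remove} a family $\cK$ of cliques is to delete their edges and to decrease each $\kappa(x)$ by the number of members of $\cK$ containing $x$.

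\begin{lemma}\label{remove}
Removing a subfamily $\cK$ of a $\kappa$-partition does not decrease the surplus of any remaining edge.
\end{lemma}
\begin{proof}
Let $\kappa'$ be the new function. The triangles lost by a remaining edge $xy$ correspond to distinct pairs at $xy$ with a member in $\cK$. There are at most $(\kappa(x)-1)(\kappa(y)-1)-(\kappa'(x)-1)(\kappa'(y)-1)$ of these.
\end{proof}

Two $\kappa$-partitions \emph{differ} on an edge if they put it in different cliques. For a real number $t>0$, a \emph{$(k,t)$-system} is a triple $(\Gamma,\kappa,\fF)$ such that
\begin{itemize}
\item $\Gamma$ is a connected, possibly infinite, graph with at least one edge, and every edge has surplus at least $t$;
\item $\fF$ is a set of $\kappa$-partitions of $\Gamma$, and on every edge some two members of $\fF$ differ.
\end{itemize}
Systems arise as follows. Let all edges of $(\Gamma,\kappa)$ have surplus at least $t$, and let $\fF$ be any nonempty set of $\kappa$-partitions. Remove the cliques common to all members of $\fF$. The remaining edges are those on which two members differ. By Lemma~\ref{remove}, each remaining component with an edge is a $(k,t)$-system.

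The cliques occurring in the partitions of a system are called its \emph{lines}. Two distinct lines \emph{overlap} if they share an edge. Every edge is on at least two lines, and for every line $L$ there is a $\cQ\in\fF$ with $L\notin\cQ$.

\begin{lemma}\label{system}
Let $L$ be a line of a $(k,t)$-system, and let $\cP,\cQ\in\fF$ with $L\in\cP$ and $L\notin\cQ$.
\begin{enumerate}
\item[$(i)$] Any other line meets $L$ in at most $k$ vertices, and $t+2\le|L|\le k^2-k+1$.
\item[$(ii)$] Each vertex of $L$ is on at least $\frac{t+1}{k-1}$ lines of $\cQ$ which overlap $L$.
\item[$(iii)$] For each edge $xy$ in $L$, at most $|L|-2-t$ pairs at $xy$ in $\cP$ consist of disjoint lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Of two distinct lines, one has a vertex outside the other. So they share at most $k$ vertices by Lemma~\ref{basic}$(i)$. Lemma~\ref{basic}$(iii)$ gives $(iii)$ and $|L|\ge t+2$. The other assertions follow by covering $L$ with the lines of $\cQ$ through one of its vertices.
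\end{proof}

\begin{proposition}\label{criterion}
If the $(k,t)$-systems have bounded diameter, then $f(k)\le\lceil(k-1)^2+t\rceil$.
\end{proposition}
\begin{proof}
The valencies in a system are at most $k^3$. So there is an integer $C$ such that every $(k,t)$-system has at most $C$ vertices. Let $\Gamma$ be a finite graph with all edge-degrees at least $(k-1)^2+t$, and suppose that its induced subgraphs with at most $N$ vertices are in $\cL_k$. It suffices to prove that $\Gamma\in\cL_k$ when $N$ is large in terms of $k$ and $t$.

As in \cite{NRSS}, we first dispose of the large cliques. Put $g=k^2-k+2$ and call a maximal clique \emph{large} if it has at least $g$ vertices. A vertex $w$ outside a large clique $K$ has at most $k$ neighbors in $K$. Indeed, otherwise we take $g$ vertices of $K$, including $k+1$ neighbors and one non-neighbor of $w$, and together with $w$ they contradict Lemma~\ref{basic}$(i)$ and $(ii)$. Hence, if a set $W$ contains $g$ vertices of $K$, then $K\cap W$ belongs to every $k$-partition of the subgraph induced on $W$, and distinct such $K$ give distinct members. It follows that the large cliques are edge-disjoint and that each vertex lies in at most $k$ of them.

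Remove the large cliques from $(\Gamma,k)$ and call the result $(\Gamma',\kappa)$. Given a set $U$ of at most $N/(1+kg)$ vertices, form $W$ by adding $g$ vertices of each large clique which meets $U$. A $k$-partition on $W$ shows that the subgraph of $\Gamma'$ induced on $U$ has a $\kappa$-partition. As $\Gamma'$ has no clique with $g$ vertices, its valencies are at most $k^3$. Now let $U$ consist of an edge of $\Gamma'$ and $\lceil(k-1)^2+t\rceil$ common neighbors of its ends in $\Gamma$. Lemma~\ref{remove}, applied on $W$, shows that this edge has surplus at least $t$ in $(\Gamma',\kappa)$. It remains to find a $\kappa$-partition of $\Gamma'$.

For an edge $e$ of $\Gamma'$, let $B_r(e)$ be the subgraph induced on the vertices within distance $r$ of $e$. Call $e$ \emph{$r$-loose} if two $\kappa$-partitions of $B_r(e)$ differ on $e$.

\medskip\noindent
\textbf{Claim}: There is an $r\ge1$, depending only on $k$ and $t$, such that every tree of $r$-loose edges has at most $C$ vertices.

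\medskip\noindent
\textbf{Proof of claim}: Otherwise, for each $r$ there is a pair $(\Gamma_r,\kappa_r)$ with valencies at most $k^3$ and surpluses at least $t$ which contains a tree of $r$-loose edges on $C+1$ vertices. Pass to a subsequence along which, for each radius, the neighborhood of this tree is eventually constant up to isomorphism, the values of $\kappa_r$ included. The limit is a pair $(\Gamma_\infty,\kappa_\infty)$ with surpluses at least $t$, together with a tree on $C+1$ vertices. Each edge $e$ of this tree is $s$-loose for all $s\ge1$. By K\"onig's lemma, two $\kappa_\infty$-partitions of $\Gamma_\infty$ differ on $e$. So the tree lies in a $(k,t)$-system, against the choice of $C$. This proves the claim.

\medskip
Take $N$ so large that every $B_{r+C+2}(e)$ has a $\kappa$-partition. If $e$ is not $r$-loose, let $K(e)$ be the clique containing $e$ in all $\kappa$-partitions of $B_r(e)$, and let $\cK$ be the set of these cliques. Two members of $\cK$ which meet belong to a common $\kappa$-partition of a ball. So the members of $\cK$ are edge-disjoint. The edges which they do not cover are $r$-loose, and hence form components with at most $C$ vertices. Here isolated vertices count as components.

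For each component $\Delta$, choose a $\kappa$-partition $\cP_\Delta$ of the subgraph of $\Gamma'$ induced on the vertices within distance $r+1$ of $\Delta$. It contains every member of $\cK$ which meets $\Delta$. Therefore its other members which meet $\Delta$ use only edges of $\Delta$, and they partition these edges. Taking these cliques for all $\Delta$, together with $\cK$, we cover each edge of $\Gamma'$ exactly once. All chosen cliques through a vertex $x$ of $\Delta$ belong to $\cP_\Delta$, so there are at most $\kappa(x)$ of them. Thus $\Gamma'$ has a $\kappa$-partition.
\end{proof}

The next proof follows a number which increases along a geodesic, a familiar way of bounding diameters; see, for example, Weetman \cite{W}.

\begin{theorem}\label{explicit}
For every $k\ge3$ we have $f(k)\le2(k-1)^2<2k^2-3k+1$.
\end{theorem}
\begin{proof}
By Proposition~\ref{criterion}, it suffices to show that a $(k,(k-1)^2)$-system has diameter at most $k$. By Lemma~\ref{system}$(ii)$, $\kappa$ is constantly $k$. Fix $\cP\in\fF$ and a geodesic $x_0,x_1,\dots,x_d$. For $i\ge1$, call a line of $\cP$ through $x_i$ \emph{low at $x_i$} if it contains a vertex at distance $i-1$ from $x_0$, and let $l_i$ be the number of such lines.

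Let $1\le i<d$. The line of $\cP$ on $x_ix_{i+1}$ is low at $x_{i+1}$ but not at $x_i$, so $1\le l_i\le k-1$. A line which is low at $x_i$ can meet a line through $x_{i+1}$ only if the latter is low at $x_{i+1}$. Hence Lemmas~\ref{basic}$(iii)$ and \ref{system}$(i)$ give
\[
2(k-1)^2\le\lambda(x_ix_{i+1})\le(k^2-k-1)+(k-1)^2-l_i(k-l_{i+1}),
\]
that is, $l_i(k-l_{i+1})\le k-2$. Since $l_i(k-l_i)\ge k-1$, we obtain $l_{i+1}>l_i$. Thus $d\le l_d\le k$.
\end{proof}

\noindent\textbf{Remark}: Let $q=k-1$ be a prime power. The graph on the lines of $PG(3,q)$, with concurrent lines adjacent, has all edge-degrees equal to $2k^2-3k$. The points and the planes give two $k$-partitions which differ on every edge. So, for these $k$, the bound of \cite{JKL,Z} is exactly the one needed for uniqueness of the partition.

\section{Systems with quadratic surplus}

Fix $0<\sigma<1$. In this section we bound the size of $(k,\sigma k^2)$-systems. We first prove that there are no sparse cuts, then we group the lines into clusters, and finally we show that the size of the lines is strictly log-concave along a geodesic of clusters.

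We argue by contradiction. Until Theorem~\ref{size}, assume that for every $n$ we are given a $(k,\sigma k^2)$-system with
\begin{equation}\label{assume}
k\ge n,\qquad|\fF|\le\sqrt k,\qquad|V|>nk^4.
\end{equation}
All vertices, lines and sets below depend on $n$, while \emph{constants} do not. To avoid passing to subsequences, we take limits along a fixed non-principal ultrafilter, and a statement is said to hold if the set of $n$ for which it holds is in the ultrafilter. We write $a=o(b)$, $a=\Omega(b)$ or $a=O(b)$ if the limit of $a/b$ in $[0,\infty]$ is zero, nonzero or finite, respectively. Thus $a=\Omega(b)$ is the negation of $a=o(b)$. An estimate which holds for every choice of a vertex or a set holds uniformly, since we may make a worst choice for each $n$.

By Lemmas~\ref{basic} and \ref{system}, every line $L$ and all distinct vertices $x,y$ satisfy
\[
\sigma k^2+2\le|L|\le k^2,\qquad\sigma^2k^3\le|\Gamma(x)|\le k^3,\qquad|\Gamma(x)\cap\Gamma(y)|\le2k^2.
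\]
The lines on an edge cover at most $3k^2$ vertices, so by Lemma~\ref{ie} there are at most $6/\sigma$ of them. Hence every vertex is on $O(k)$ lines. We use these facts without further mention. If $x$ and $y$ are distinct vertices of a line $P$, then a second line on $xy$ has at least $\sigma k^2-k$ vertices outside $P$. Therefore
\begin{equation}\label{spread}
e(P\setminus\{y\},\Gamma(y)\setminus P)\ge\tfrac12\sigma^2k^4\qquad(y\in P).
\end{equation}
We also fix one partition $\cP_0\in\fF$.

Our first lemma says that the local graphs expand.

\begin{lemma}\label{local}
If $\Gamma(y)$ is split into two parts $X$ and $Z$, each with $\Omega(k^3)$ vertices, then $e(X,Z)=\Omega(k^5)$.
\end{lemma}
\begin{proof}
Suppose that $e(X,Z)=o(k^5)$. Call a line $L$ through $y$ an $X$-line if $|L\cap X|\ge|L\cap Z|$, and a $Z$-line otherwise. Since $\sum_{L\ni y}|L\cap X||L\cap Z|=o(k^5)$, we have $\sum_{L\ni y}\min\{|L\cap X|,|L\cap Z|\}=o(k^3)$. So the set $X'$ of vertices of $X$ which are on no $Z$-line satisfies $|X\setminus X'|=o(k^3)$, and $e(X',\Gamma(y)\setminus X')=o(k^5)$. Choose $x\in X'$ with $o(k^2)$ neighbors in $\Gamma(y)\setminus X'$. Choose $z\in Z$ in the same way.

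Some $\cP,\cQ\in\fF$ differ on both $xy$ and $yz$. To see this, take a partition differing from $\cP_0$ on $xy$ and one differing from $\cP_0$ on $yz$. If neither differs from $\cP_0$ on both edges, then they differ from each other on both.

Let $a_\cP$ and $b_\cP$ be the numbers of $X$-lines and $Z$-lines in $\cP$, and define $a_\cQ,b_\cQ$ likewise. Let $P\in\cP$ and $Q\in\cQ$ be the lines on $xy$. A neighbor of $x$ in $X'\setminus P$ is determined by the lines of $\cP$ joining it to $x$ and to $y$, and the second of these is an $X$-line. The same holds for $Q$ and $\cQ$, and $|P\cap Q|\le k$. Hence
\[
(\kappa(x)-1)(\kappa(y)-1)+\sigma k^2\le\lambda(xy)\le\kappa(x)(a_\cP+a_\cQ)+o(k^2).
\]
So $a_\cP+a_\cQ>\kappa(y)$, and by symmetry $b_\cP+b_\cQ>\kappa(y)$. But $a_\cP+b_\cP$ and $a_\cQ+b_\cQ$ are at most $\kappa(y)$, a contradiction.
\end{proof}

We pass from local to global expansion by means of a locally minimal cut, a device known from the theory of high-dimensional expanders \cite{KKL}.

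\begin{lemma}\label{cut}
If $|S|=\Omega(k^4)$ and $|S|=O(k^4)$, then $e(S,V\setminus S)=\Omega(k^7)$.
\end{lemma}
\begin{proof}
Suppose that only $o(k^7)$ edges cross between the two sides $S$ and $V\setminus S$. Let $c(x)$ be the number of crossing edges at $x$. As long as some vertex has $c(x)>\frac23|\Gamma(x)|$, move it to the other side. Each move decreases the number of crossing edges by $\Omega(k^3)$, so we stop after $o(k^4)$ moves. By (\ref{assume}) both sides are still nonempty, so some edge crosses.

Assign each line to a side which contains at least half of its vertices. Call a line \emph{wrong at} one of its vertices $x$ if $x$ is on the other side. The number of lines which are wrong at $x$ is $O(c(x)/k^2)$.

\medskip\noindent
\textbf{Claim 1}: Some vertex $y$ has $c(y)=\Omega(k^3)$.

\medskip\noindent
Otherwise only $o(k)$ lines are wrong at each vertex. Take $P\in\cP_0$ containing a crossing edge, and let $y\in P$. By (\ref{spread}) there are $\Omega(k^4)$ edges $xz$ with $x\in P\setminus\{y\}$ and $z\in\Gamma(y)\setminus P$. The line $R\in\cP_0$ on such an edge meets $P$ only in $x$, and so has at most $k$ vertices in $\Gamma(y)$. At most $kc(y)$ of these edges have $z$ and $y$ on different sides. At most $k^3\cdot o(k)$ have $R$ wrong at $z$, and at most $k^2\cdot o(k)\cdot k$ have $R$ wrong at $x$. For the other $\Omega(k^4)$ edges, $x$ is on the side of $y$. Hence $P$ has $\Omega(k^2)$ vertices on that side.

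As $y$ may be chosen on either side, $P$ contains $\Omega(k^4)$ crossing edges. Each of them lies on a second line, which is wrong at one of its ends and meets $P$ in at most $k$ vertices. So there are at most $k^2\cdot o(k)\cdot k$ of them, a contradiction.

\medskip\noindent
\textbf{Claim 2}: If $c(y)=\Omega(k^3)$, then $\sum_{x\sim y}c(x)=\Omega(k^6)$.

\medskip\noindent
Since $c(y)\le\frac23|\Gamma(y)|$, Lemma~\ref{local} gives $\Omega(k^5)$ crossing edges inside $\Gamma(y)$. Only $O(k^4)$ edges lie on two lines through $y$. Each of the other crossing edges lies on a line avoiding $y$. This line is wrong at an end of the edge and has at most $k$ vertices in $\Gamma(y)$. So there are $\Omega(k^4)$ pairs $(x,L)$ with $x\sim y$ and $L$ wrong at $x$, which proves Claim 2.

\medskip
Take $y$ as in Claim 1. By Claim 2, $\Omega(k^3)$ neighbors $x$ of $y$ have $c(x)=\Omega(k^3)$. Applying Claim 2 to them gives $\sum_{x\sim y}\sum_{z\sim x}c(z)=\Omega(k^9)$. The terms with $z=y$ contribute at most $k^6$, and every other $z$ occurs at most $2k^2$ times. Hence $\sum_zc(z)=\Omega(k^7)$, a contradiction.
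\end{proof}

For a set $\cA$ of lines, let $\partial\cA$ be the set of edges which lie both on a line in $\cA$ and on a line not in $\cA$. We call $\cA$ \emph{closed} if $|\cA|=O(k^3)$ and $|\partial\cA|=o(k^7)$. The union, intersection and difference of two closed sets are closed. The next lemma produces closed sets.

\begin{lemma}\label{sample}
Let $|S|=O(k^4)$, put $\theta(L)=|L\cap S|/|L|$, and let $a>0$ be a constant. There is a closed set which contains every line with $\theta(L)\ge a$ and no line with $\theta(L)<a/2$.
\end{lemma}
\begin{proof}
For $X\subseteq L$ put $h_L(X)=|X\cap S|-\theta(L)|X|$. If $L\notin\cQ$, then the lines $M\in\cQ$ which overlap $L$ cover each pair of vertices of $L$ once and each vertex at most $k$ times. As $h_L(L)=0$, this gives
\[
\sum_Mh_L(L\cap M)^2\le k\sum_{x\in L}h_L(\{x\})^2\le k|L\cap S|.
\]
We have $|L\cap M|(\theta(M)-\theta(L))=h_L(L\cap M)-h_M(L\cap M)$. Summing over all ordered pairs $(L,M)$ of overlapping lines, we obtain
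\[
\sum|L\cap M|^2(\theta(L)-\theta(M))^2\le4|\fF|k\sum_L|L\cap S|=O(k^{13/2}).
\]
Only $O(k^3)$ lines have $\theta(L)\ge a/2$. So, over the overlapping pairs with $\theta(L)\ge a/2$, we have $\sum|L\cap M|^2=O(k^7)$. By the Cauchy--Schwarz inequality, $\sum|L\cap M|^2|\theta(L)-\theta(M)|=o(k^7)$ over the same pairs. Choose $b$ uniformly in $[a/2,a]$ and put $\cA=\{L:\theta(L)\ge b\}$. The expected size of $\partial\cA$ is at most $2/a$ times the last sum. So some choice of $b$ makes $\cA$ closed.
\end{proof}

Let $n_\cA(x)$ be the number of lines of $\cA$ through $x$, and put $V(\cA)=\{x:n_\cA(x)\ge\sigma k/2\}$. Then $|V(\cA)|\le2k|\cA|/\sigma$. A \emph{flag} of $\cA$ is a pair $(x,L)$ with $x\in L\in\cA$.

\begin{lemma}\label{closed}
Let $\cA$ be closed.
\begin{enumerate}
\item[$(i)$] All but $o(k^5)$ flags $(x,L)$ of $\cA$ have $x\in V(\cA)$.
\item[$(ii)$] If $|\cA|=\Omega(k^3)$, then $|V(\cA)|\ge\sigma^2k^4/8$ and $|\cA|\ge\sigma^3k^3/16$.
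\item[$(iii)$] Let $s>0$ be a constant such that all but $o(k^3)$ lines of $\cA$ have at least $sk^2$ vertices. Then all but $o(k^4)$ vertices $x\in V(\cA)$ satisfy $n_{\cA\cap\cP}(x)\ge(\sqrt s-o(1))k$ for every $\cP\in\fF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\eta=o(1)$ such that, for all but $o(k^5)$ flags $(x,L)$, at most $\eta k^2$ edges of $L$ at $x$ are in $\partial\cA$. Call these flags \emph{regular}. If $(x,L)$ is regular and $L\notin\cQ$, then at least $(\sigma-\eta)k$ lines of $\cA\cap\cQ$ through $x$ overlap $L$. This gives $(i)$.

$(ii)$: By $(i)$, $\Omega(k^3)$ lines have at least $\sigma k^2/2$ vertices in $V(\cA)$. Since $|\fF|\le\sqrt k$, one partition contains $k^2$ of them. Lemma~\ref{ie} with $b=1$ gives the first bound, and the second follows from it.

$(iii)$: Put $s'=s-2\eta-1/k$. Let $(x,L)$ and $(x',L)$ be distinct regular flags with $|L|\ge sk^2$, and let $L\notin\cP$. At least $s'k^2$ vertices $w\in L$ are off the line of $\cP$ on $xx'$ and satisfy $xw,x'w\notin\partial\cA$. Each is determined by the lines of $\cP$ joining it to $x$ and $x'$, and these lines are in $\cA$. Hence $n_{\cA\cap\cP}(x)\,n_{\cA\cap\cP}(x')\ge s'k^2$. So, for given $L$ and $\cP$, at most one such flag has $n_{\cA\cap\cP}(x)<\sqrt{s'}\,k$.

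Call a regular flag $(x,L)$ \emph{good} if $n_{\cA\cap\cP}(x)\ge\sqrt{s'}\,k$ for all $\cP\in\fF$ with $L\notin\cP$. As $|\cA||\fF|=o(k^5)$, only $o(k^5)$ flags are not good. Thus all but $o(k^4)$ vertices $x\in V(\cA)$ are in fewer than $\sigma k/2$ flags which are not good. Such an $x$ is in a good flag $(x,L)$, and this settles every $\cP$ with $L\notin\cP$. Moreover, at least $(\sigma-\eta)k$ lines $M\in\cA$ through $x$ overlap $L$, so one of the flags $(x,M)$ is good. If $L\in\cP$, then $M\notin\cP$, and we are done.
\end{proof}

A \emph{cluster} is a closed set $\cA$ with $\Omega(k^3)$ lines such that every closed set $\cB$ satisfies $|\cA\cap\cB|=o(k^3)$ or $|\cA\setminus\cB|=o(k^3)$. By Lemma~\ref{closed}$(ii)$, every closed set with $\Omega(k^3)$ lines splits into finitely many clusters. Two clusters either share only $o(k^3)$ lines or differ in only $o(k^3)$ lines, and in the second case we identify them. Two distinct clusters $\cA$ and $\cB$ are \emph{adjacent} if
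\[
\sum_xn_\cA(x)n_\cB(x)=\Omega(k^6).
\]
By Lemma~\ref{closed}$(i)$, this is equivalent to $|V(\cA)\cap V(\cB)|=\Omega(k^4)$. This defines the \emph{cluster graph}. Let $s(\cA)$ be the supremum of the constants $s$ such that all but $o(k^3)$ lines of $\cA$ have at least $sk^2$ vertices. Then $\sigma\le s(\cA)\le1$.

\begin{lemma}\label{concave}
If $\cB$ and $\cC$ are distinct non-adjacent neighbors of $\cA$ in the cluster graph, then
\[
\sqrt{s(\cB)s(\cC)}\le s(\cA)-\sigma.
\]
\end{lemma}
\begin{proof}
Let $\eta>0$ be a small constant. By Lemma~\ref{closed}$(iii)$ there are disjoint sets $X\subseteq V(\cA)\cap V(\cB)$ and $Y\subseteq V(\cA)\cap V(\cC)$, each with $\Omega(k^4)$ vertices, such that
\[
n_{\cB\cap\cP}(x)\ge(\sqrt{s(\cB)}-\eta)k,\qquad n_{\cC\cap\cP}(y)\ge(\sqrt{s(\cC)}-\eta)k
\]
for all $x\in X$, $y\in Y$ and $\cP\in\fF$. Counting flags, we see that $\Omega(k^3)$ lines of $\cA$ have $\Omega(k^2)$ vertices in $X$. Since $\cA$ is a cluster, Lemma~\ref{sample} shows that all but $o(k^3)$ of its lines have $\Omega(k^2)$ vertices in $X$. The same holds for $Y$. Also, $\Omega(k^3)$ lines $L\in\cA$ have $|L|\le(s(\cA)+\eta)k^2$. So $\Omega(k^7)$ edges $xy$ with $x\in X$ and $y\in Y$ lie on such a line $L$.

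Only $o(k^6)$ pairs $(R,R')\in\cB\times\cC$ meet, and each has at most $k^3$ edges between $R\setminus R'$ and $R'\setminus R$. Hence one of our edges $xy$ has $x\in R\setminus R'$ and $y\in R'\setminus R$ for only $o(k^2)$ such pairs. Apply Lemma~\ref{system}$(iii)$ to this edge, its line $L$ and a partition containing $L$. We obtain
\[
(\sqrt{s(\cB)}-\eta)(\sqrt{s(\cC)}-\eta)k^2-o(k^2)\le(s(\cA)+\eta-\sigma)k^2.
\]
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

Next we show that the cluster graph is nonempty and locally finite. Let $0<\varepsilon\le1$ be a constant. Two distinct lines $P,R\in\cP_0$ are \emph{$\varepsilon$-linked} if they meet in a vertex $y$ and $e(P\setminus\{y\},R\setminus\{y\})\ge\varepsilon k^3$. Note that this number of edges never exceeds $k^3$. Let $W_\varepsilon(P)$ be the set of vertices outside $P$ with at least $\varepsilon k/2$ neighbors in $P$. Then
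\begin{equation}\label{W}
|W_\varepsilon(P)|\le2k^4/\varepsilon,\quad\text{and}\quad|R\cap W_\varepsilon(P)|\ge\varepsilon k^2/2\ \text{ if $P$ and $R$ are $\varepsilon$-linked.}
\end{equation}
Put $\delta=\sigma^2/4$. By (\ref{spread}),
\begin{equation}\label{mindeg}
\text{if $y\in P\in\cP_0$, then at least $\delta k$ lines through $y$ are $\delta$-linked to $P$.}
\end{equation}
In particular, $\Omega(k^3)$ lines are $\delta$-linked to a given $P\in\cP_0$. By (\ref{W}) and Lemma~\ref{sample} they lie in a closed set. So clusters exist.

\begin{lemma}\label{step}
For every closed set $\cA$ and every constant $0<\varepsilon\le1$, there is a closed set $\cA^+\supseteq\cA$ such that only $o(k^6)$ $\varepsilon$-linked pairs $(P,R)$ have $P\in\cA$ and $R\notin\cA^+$.
\end{lemma}
\begin{proof}
Put $S=V(\cA)$ and $\gamma=\varepsilon^3/128$. The set $S^+$ of vertices with at least $\gamma k^3$ neighbors in $S$ has size $O(k^4)$. By Lemma~\ref{sample}, some closed set $\cA^+\supseteq\cA$ contains all lines with at least $\gamma k^2$ vertices in $S^+$.

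Suppose that $\Omega(k^6)$ $\varepsilon$-linked pairs $(P,R)$ have $P\in\cA$ and $R\notin\cA^+$. Call the two lines of such a pair \emph{partners}. A line has at most $k^3$ partners. By Lemma~\ref{closed}$(i)$ we may discard pairs so that $\Omega(k^3)$ lines $P$ remain, each with $|P\setminus S|=o(k^2)$ and with a set $\cR(P)$ of $\Omega(k^3)$ partners.

Now every $R\notin\cA^+$ has fewer than $k^2$ partners. Indeed, by (\ref{W}) each partner has at least $\varepsilon k^2/4$ vertices in $W_\varepsilon(R)\cap S$. If there were $k^2$ partners, Lemma~\ref{ie} would give $|W_\varepsilon(R)\cap S|\ge\varepsilon^2k^4/32$. Then $e(R,S)\ge2\gamma k^5$, and so $|R\cap S^+|\ge\gamma k^2$, which is impossible.

For $T\in\cP_0$, let $\cM(T)$ be the set of lines of $\cP_0$ which meet $T$, so that $|\cM(T)|\le k^3$. For each remaining $P$, the Cauchy--Schwarz inequality and (\ref{W}) give $\sum_{w\in W_\varepsilon(P)}n_{\cR(P)}(w)^2=\Omega(k^6)$. Thus $\Omega(k^6)$ pairs of lines in $\cR(P)$ meet. Hence there is a constant $\beta>0$ such that the numbers
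\[
p(T)=|\{P:|\cM(T)\cap\cR(P)|\ge\beta k^3\}|
\]
satisfy $\sum_Tp(T)=\Omega(k^6)$. By the previous paragraph, $p(T)\le k^2/\beta$.

Let $Z(T)$ be the set of vertices of $S$ which are on at least $\beta k/2$ lines of $\cM(T)$. A line $P$ counted by $p(T)$ has at least $\beta k^2/2$ vertices on that many lines of $\cM(T)$, and hence at least $\beta k^2/4$ vertices in $Z(T)$. Since $p(T)\le k^2/\beta$, Lemma~\ref{ie} gives $|Z(T)|\ge\Omega(k^2)\,p(T)$. Therefore $\sum_T|Z(T)|=\Omega(k^8)$. On the other hand, a vertex of $S$ is on at most $k$ lines of $\cP_0$, and so lies in $Z(T)$ for at most $2k^3/\beta$ lines $T$. Thus $\sum_T|Z(T)|=O(k^7)$, a contradiction.
\end{proof}

\begin{lemma}\label{hull}
Every cluster $\cA$ has finitely many neighbors in the cluster graph. All but $o(k^7)$ of the edges with an end in $V(\cA)$ lie on a line of $\cA$ or of one of these neighbors.
\end{lemma}
\begin{proof}
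By Lemma~\ref{local} there is a constant $0<\varepsilon\le\delta$ with the following property. If the lines of $\cP_0$ through a vertex $y$ are split into two classes with at least $\delta k/2$ lines each, then at least $2\varepsilon k^5$ edges join the corresponding parts of $\Gamma(y)$. In that case at least $\varepsilon k^2$ $\varepsilon$-linked pairs have one line in each class.

Put $\cA_0=\cA$, $\cA_{j+1}=\cA_j^+$ and $m=\lceil2/\varepsilon\rceil+1$. By Lemma~\ref{closed}$(iii)$ with $s=\sigma$, and by Lemma~\ref{step}, all but $o(k^4)$ vertices $y\in V(\cA)$ have two properties:
\begin{itemize}
\item $y$ is on at least $\delta k$ lines of $\cA\cap\cP_0$;
\item for each $j\le m$, only $o(k^2)$ $\varepsilon$-linked pairs $(P,R)$ meeting in $y$ have $P\in\cA_j$ and $R\notin\cA_{j+1}$.
\end{itemize}
For such a $y$, let $r_j$ be the number of lines of $\cP_0\setminus\cA_j$ through $y$. If $j\le m$ and $r_j\ge\delta k/2$, then $r_{j+1}\le r_j-\varepsilon k/2$ by the choice of $\varepsilon$. Hence $r_m<\delta k/2$. By (\ref{mindeg}), every line of $\cP_0$ through $y$ is now $\varepsilon$-linked to at least $\delta k/2$ lines of $\cA_m$ through $y$. So $r_{m+1}=o(k)$. It follows that all but $o(k^7)$ of the edges with an end in $V(\cA)$ lie on lines of the closed set $\cA_{m+1}$.

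The lines of a cluster $\cB$ carry $\Omega(k^7)$ edges with an end in $V(\cA)$ if and only if $\sum_{x\in V(\cA)}n_\cB(x)=\Omega(k^5)$, that is, if and only if $\cB$ is equal or adjacent to $\cA$. In this case all but $o(k^7)$ of these edges lie on lines of $\cA_{m+1}$ and are not in $\partial\cA_{m+1}$. Then $|\cB\cap\cA_{m+1}|=\Omega(k^3)$, and $\cB$ is one of the finitely many clusters into which $\cA_{m+1}$ splits. The remaining clusters of $\cA_{m+1}$ carry only $o(k^7)$ edges with an end in $V(\cA)$. This proves both assertions.
\end{proof}

We now drop the standing assumption (\ref{assume}).

\begin{theorem}\label{size}
For $0<\sigma<1$ there are $C$, $D$ and $k_0$ such that the following holds for every $(k,\sigma k^2)$-system $(\Gamma,\kappa,\fF)$ with $k\ge k_0$:
\begin{enumerate}
\item[$(i)$] if $|\fF|\le\sqrt k$, then $\Gamma$ has at most $Ck^4$ vertices;
\item[$(ii)$] $\Gamma$ has diameter at most $D$.
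\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$: If no $C$ and $k_0$ exist, then there is a sequence of systems satisfying (\ref{assume}). Its cluster graph is nonempty, and it is locally finite by Lemma~\ref{hull}. Suppose that it has a finite component, and let $S$ be the union of the sets $V(\cA)$ over this component. By Lemma~\ref{closed}$(ii)$, $|S|$ is both $\Omega(k^4)$ and $O(k^4)$. By Lemmas~\ref{hull} and \ref{closed}$(i)$, $e(S,V\setminus S)=o(k^7)$. This contradicts Lemma~\ref{cut}.

Hence the cluster graph contains an infinite geodesic $\cA_0,\cA_1,\dots$. Put $s_i=s(\cA_i)$. Since $s_i\le1$, Lemma~\ref{concave} gives
\[
\frac{s_{i+1}}{s_i}\le(1-\sigma)^2\frac{s_i}{s_{i-1}}\qquad(i\ge1).
\]
So these ratios tend to zero, although they are all at least $\sigma$. This contradiction proves $(i)$.

$(ii)$: Valencies are at least $\sigma^2k^3$, and two vertices have at most $2k^2$ common neighbors. So for large $k$ every ball of radius two has at least $\sigma^4k^4/4$ vertices. By $(i)$, the systems with $|\fF|\le\sqrt k$ have diameter at most $D=\lceil20C/\sigma^4\rceil$. Increase $k_0$ so that $\sqrt{k_0}\ge2(D+1)$, and suppose that some system has a geodesic of length $D+1$. For each of its edges choose two partitions which differ on it, and remove the cliques common to all chosen partitions. The component containing the geodesic is then a system with at most $\sqrt k$ partitions and diameter greater than $D$, a contradiction.
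\end{proof}

\noindent\textbf{Remark}: The graphs on the lines of $PG(3,k-1)$ have $(1+o(1))k^4$ vertices, so the order of the bound in $(i)$ is best possible.

\section{The edge-degree threshold}

To determine $f(k)$ asymptotically we still need a lower bound. Metelsky and Tyshkevich \cite{MT} attached $k-3$ large cliques to every vertex of a graph in order to raise its valencies. We let these cliques meet, which raises the edge-degrees as well. We use two known facts: $\cL_3$ has infinitely many minimal forbidden induced subgraphs \cite{NRSS}, and membership in $\cL_3$ is NP-complete \cite{HK}.

\begin{proposition}\label{lower}
For $k\ge3$ we have $f(k)>(k-3)^2$. Moreover, membership in $\cL_k$ is NP-complete for graphs with all edge-degrees at least $(k-3)^2$.
\end{proposition}
\begin{proof}
Let $\Delta$ be a finite graph. For each vertex $x$ of $\Delta$ and $1\le i\le k-3$, start with a set $K_{x,i}$ consisting of $x$ and $k^2+1$ new vertices. For each edge $xy$ of $\Delta$ and all $i,j$, add one further new vertex to both $K_{x,i}$ and $K_{y,j}$. Let $\Gamma$ be obtained from $\Delta$ by making every $K_{x,i}$ a clique. These cliques are edge-disjoint and contain no edge of $\Delta$. All edge-degrees of $\Gamma$ are at least $(k-3)^2$.

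Each $K_{x,i}$ is a maximal clique, so by Lemma~\ref{basic}$(ii)$ it belongs to every $k$-partition of $\Gamma$. The other members then form a $3$-partition of $\Delta$. Conversely, every $3$-partition of $\Delta$ extends to a $k$-partition of $\Gamma$. Hence $\Gamma\in\cL_k$ if and only if $\Delta\in\cL_3$, which proves the second assertion.

Suppose that a finite set $\mathcal Z$ characterizes $\cL_k$ among the graphs with all edge-degrees at least $(k-3)^2$. No member of $\mathcal Z$ is in $\cL_k$. Indeed, by enlarging the cliques of a $k$-partition, every graph in $\cL_k$ becomes an induced subgraph of one with large edge-degrees. Let $N$ be the largest order of a member of $\mathcal Z$, and let $\Delta$ be a minimal forbidden graph for $\cL_3$ with more than $N$ vertices. Then $\Gamma\notin\cL_k$. But an induced subgraph of $\Gamma$ with at most $N$ vertices meets $\Delta$ in a member of $\cL_3$, and so is in $\cL_k$. Thus $\Gamma$ has no induced subgraph in $\mathcal Z$, a contradiction.
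\end{proof}

\begin{theorem}\label{main}
We have $f(k)=(1+o(1))k^2$ as $k\to\infty$.
\end{theorem}
\begin{proof}
Let $0<\sigma<1$. By Theorem~\ref{size}$(ii)$ and Propositions~\ref{criterion} and \ref{lower},
\[
(k-3)^2<f(k)\le\lceil(k-1)^2+\sigma k^2\rceil
\]
for all sufficiently large $k$.
\end{proof}

A fixed finite list of induced subgraphs can be tested in polynomial time. So we also obtain the following.

\begin{corollary}
Let $\sigma>0$, and let $k$ be fixed and sufficiently large in terms of $\sigma$. Membership in $\cL_k$ can be decided in polynomial time for graphs with all edge-degrees at least $(1+\sigma)k^2$. It is NP-complete for graphs with all edge-degrees at least $(1-\sigma)k^2$.
\end{corollary}

\noindent\textbf{Remark}: The proof of Theorem~\ref{size} gives no explicit value of $k_0$, and hence no rate for the error term in Theorem~\ref{main}. We do not know whether $f(k)=k^2+O(k)$. For $k=3$, the corresponding problem with valencies in place of edge-degrees was studied in \cite{MT,SST}.

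\end{document}
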